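# A short proof that Carleson measure estimates or ε-approximability imply uniform rectifiability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garnett, Mourgoglou and Tolsa proved that the Ahlfors regular boundary of a corkscrew domain is uniformly rectifiable if bounded harmonic functions satisfy a Carleson measure estimate or are ε-approximable. We give a short proof, the same in all dimensions. A greedy algorithm produces one sum of Green potentials that behaves like the distance to the boundary. An integration by parts and a blow-up then verify a geometric criterion of David and Semmes.

## 1. Introduction

Let $\Omega\subset\mathbb R^{n+1}$, $n\ge1$, be open and not necessarily connected. Write
$$E=\partial\Omega,\qquad \mu=\mathcal H^n|_E,\qquad \delta=\operatorname{dist}(\cdot,E).$$
A *boundary ball* is an open ball $B=B(\xi,t)$ with $\xi\in E$ and $0<t<\operatorname{diam}E$. We assume throughout that, for every boundary ball,

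- $\mu(B)\approx t^n$ (*Ahlfors regularity*);
- $B\cap\Omega$ contains a ball of radius $ct$ (*the corkscrew condition*).

The set $E$ is *uniformly rectifiable* if there are $\theta,L>0$ such that, for every boundary ball $B(\xi,t)$, some $L$-Lipschitz image of an $n$-dimensional ball of radius $t$ meets $B(\xi,t)$ in $\mu$-measure at least $\theta t^n$.

A bounded harmonic function $u$ on $\Omega$ is *$\varepsilon$-approximable* if there are $\varphi\in W^{1,1}_{\rm loc}(\Omega)$ and $C$ such that
$$\|u-\varphi\|_\infty<\varepsilon,\qquad \int_{B(\xi,R)\cap\Omega}|\nabla\varphi|\le CR^n\quad(\xi\in E,\ R>0).$$

**Theorem** ([GMT, Theorem 1.1]). *The following are equivalent.*

*(a) $E$ is uniformly rectifiable.*

*(b) Every bounded harmonic function on $\Omega$ is $\varepsilon$-approximable for all $\varepsilon>0$.*

*(c) There is $C$ such that every bounded harmonic $u$ on $\Omega$ satisfies*
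$$\int_{B(\xi,R)\cap\Omega}|\nabla u|^2\,\delta\le C\|u\|_\infty^2R^n\qquad(\xi\in E,\ R>0).$$

The implications from (a) are an earlier theorem of Hofmann, Martell and Mayboroda [HMM], which we quote, as [GMT] does. The contribution of [GMT] is (b)⇒(a) and (c)⇒(a), and these are what we prove anew.

### Previous proofs

I know of two routes. Both first construct a corona decomposition for harmonic measure, using dyadic cubes on $E$ and iterated high- and low-density stopping times.

1. The original proof [GMT] then bounds the Riesz transform on each tree, using suppressed kernels and a non-homogeneous $Tb$ theorem. It concludes with the theorem of Nazarov, Tolsa and Volberg [NTV].
2. Azzam, Garnett, Mourgoglou and Tolsa [AGMT], and Cao, Hidalgo-Palencia and Martell [CHM], avoid singular integrals. On each tree they adapt the Green function argument of Hofmann, Le, Martell and Nyström [HLMN], which descends from Lewis and Vogel [LV]. That argument gives a one-sided approximation of $E$ by half-spaces, and needs a further geometric step to make it bilateral.

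The second route is the simplest earlier proof I know. The recent parabolic version [BHHW] also builds on a corona decomposition and [HLMN].

Both routes end with the following purely geometric criterion (the first through [NTV]), and so does ours. Put
$$\beta(\xi,t)=\frac1t\inf_P\ \sup_{B(\xi,t)}\big|\delta-\operatorname{dist}(\cdot,P)\big|,$$
where $P$ ranges over unions of hyperplanes. For a boundary ball $B$ of radius $r$, let $\widehat B=(E\cap B)\times(0,r)$. Let $dm=d\mu(\xi)\,dt/t$.

**BAUP criterion** (David and Semmes [DS, Part II, Chapter 3]; see also [HLMN, §2]). *An Ahlfors regular set $E$ is uniformly rectifiable if, for every $\lambda>0$, there is $C_\lambda$ such that*
$$m\big(\{\beta>\lambda\}\cap\widehat B\big)\le C_\lambda r^n\tag{1}$$
*for all boundary balls $B$ of radius $r$.*

### What is new

We derive (1) directly from (b) or (c). The derivation uses no dyadic cubes, corona decomposition, singular integrals or one-sided approximation property. It has three steps.

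1. Working from large scales to small, we add a Green potential wherever the sum built so far is too small. Exchanging one double sum bounds the total mass added (§§3–4). The resulting single function $v$ replaces the corona decomposition.
2. One divergence identity bounds $\int v|\nabla^2v|^2$ (§5).
3. Where this integral is small, blow-ups of $v$ are affine on each component of their positivity set. Such components are half-spaces, so there are at most two. This gives bilateral approximation at once (§6).

Some ideas are borrowed. Testing the hypothesis on one function that oscillates at many scales goes back to [KKPT] and is central in [GMT]. Lemma 2 is a relative of [GMT, Lemma 3.7] and [G, Theorem 1.2]. Integration by parts for $G|\nabla^2G|^2$ comes from [LV, HLMN]. Compactness arguments for Green functions appear in [DM].

In §§3–6 we read (b) as [GMT] does: when $\|u\|_\infty\le1$, the constant $C$ does not depend on $u$. Section 7 removes this convention. It also deduces the planar case of [HMM], which is stated there for $n\ge2$.

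## 2. Classical facts

Let $\omega^x$ be harmonic measure, so $\omega^x(E)\le1$, and put $Hf(x)=\int_Ef\,d\omega^x$. Let $G$ be the Green function of $\Omega$, extended by zero. Ahlfors regularity implies the capacity density condition, so the following standard facts hold for all $n\ge1$ (see [AG] and [An]).

**(P1)** If $f\in C_c(E)$, then $Hf$ extends continuously to $\overline\Omega$ with boundary values $f$.

**(P2)** There is $\alpha>0$ with the following property. If $B=B(\xi,t)$ is a boundary ball, and $0\le u\le1$ is harmonic in $\Omega$ and vanishes continuously on $E\cap B$, then $u(x)\le C(|x-\xi|/t)^\alpha$.

**(P3)** For $p\in\Omega$, the function $G(\cdot,p)$ is continuous on $\mathbb R^{n+1}\setminus\{p\}$. Its distributional Laplacian is $\omega^p$ minus the unit mass at $p$.

The gradient estimate for positive harmonic functions, applied to $Hf^+$ and $Hf^-$, gives
$$\delta(x)\,|\nabla Hf(x)|\le C\int|f|\,d\omega^x.\tag{2}$$

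Constants $c,C$ depend on $n$ and on the regularity and corkscrew constants. From §4 on they may also depend on the constant $K$ in Lemma 2.

## 3. A packing lemma

**Lemma 1.** *There is $a>0$ such that each boundary ball $B=B(\xi,t)$ admits a point $x_B$ and a function $\chi_B\in C_c(E)$ with*
$$0\le\chi_B\le\mathbf 1_B,\qquad B(x_B,2at)\subset B\cap\Omega,\qquad t\,|\nabla H\chi_B(x_B)|\ge1.$$

*Proof.* Take $p\in\Omega\cap B(\xi,t/10)$ with $\delta(p)\ge ct$, and let $\zeta\in E$ be nearest to $p$. By Ahlfors regularity there is $\zeta'\in E$ such that $s=|\zeta-\zeta'|$ lies in $[c\delta(p),\delta(p)]$. Choose a continuous $\chi_B$ with
$$\mathbf 1_{B(\zeta,s/4)}\le\chi_B\le\mathbf 1_{B(\zeta,s/2)}.$$

Let $0<\kappa<1/4$. Start at the point of the segment $[\zeta,p]$ at distance $\kappa s$ from $\zeta$. Follow the segment to the sphere $\partial B(\zeta,s)$. Then follow a shortest arc of this sphere towards $\zeta'$, and stop when $\delta$ first equals $\kappa s$. This path lies in $\Omega\cap B(\xi,t/2)$, satisfies $\delta\ge\kappa s$, and has length at most $(1+\pi)s\le t/2$.

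By (P2), $H\chi_B\ge1-C\kappa^\alpha$ at the start and $H\chi_B\le C\kappa^\alpha$ at the end. Fix $\kappa$ so that these values differ by at least $1/2$. Then $|\nabla H\chi_B|\ge1/t$ at some point $x_B$ of the path. ∎

Fix these choices and put $V_B=B(x_B,at)$. On $V_B$ we have $at\le\delta\le t$. Fix also $\psi_B\in C_c^\infty(V_B)$, nonnegative and radial about $x_B$, with
$$\int\psi_B=1,\qquad \psi_B+t|\nabla\psi_B|\le Ct^{-n-1}.$$
For balls $B_j$ we abbreviate these objects to $t_j,x_j,\chi_j,V_j,\psi_j$.

Call a finite sequence of boundary balls an *$R$-family* if the $V_j$ are disjoint and all the $B_j$ lie in one ball of radius $R$ centered on $E$.

Each of (b) and (c) gives a constant $K$ such that, for every harmonic $u$ with $|u|\le1$ and every $R$-family,
$$\sum_jt_j^{n+1}|\nabla u(x_j)|\le\frac14\sum_jt_j^n+KR^n.\tag{3}$$
Under (c), use $y\le\frac14+y^2$ and the mean value property to get
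$$t_j^{n+1}|\nabla u(x_j)|\le\tfrac14t_j^n+C\int_{V_j}|\nabla u|^2\delta,$$
and sum over $j$. Under (b), write
$$\nabla u(x_j)=\int\psi_j\nabla u=\int\psi_j\nabla\varphi-\int(u-\varphi)\nabla\psi_j.$$
This gives
$$t_j^{n+1}|\nabla u(x_j)|\le C\varepsilon t_j^n+C\int_{V_j}|\nabla\varphi|.\tag{4}$$
Fix $\varepsilon$ small and sum over $j$.

The next lemma is the only use of (3).

**Lemma 2.** *There is $\gamma>0$ such that, if an $R$-family $B_1,\dots,B_J$ satisfies*
$$\sum_{j<k}t_j^n\,\omega^{x_j}(B_k)\le\gamma\,t_k^n\qquad\text{for all }k,\tag{5}$$
*then $\sum_jt_j^n\le4KR^n$.*

*Proof.* Put $f_0=0$ and
$$f_k=(1-\chi_k)f_{k-1}\pm\chi_k.$$
Any two vectors satisfy $\max_\pm|p\pm q|\ge|q|$. So by Lemma 1 we can choose the sign so that $t_k|\nabla Hf_k(x_k)|\ge1$. Note that $|f_k|\le1$ and $|f_k-f_{k-1}|\le2\cdot\mathbf 1_{B_k}$.

Let $u=Hf_J$ and $T=\sum_jt_j^n$. Applying (2) to $f_J-f_j$ gives
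$$t_j|\nabla u(x_j)|\ge1-C\sum_{k>j}\omega^{x_j}(B_k).$$
Multiply by $t_j^n$, sum over $j$, exchange the order of summation and use (5):
$$\sum_jt_j^{n+1}|\nabla u(x_j)|\ge T-C\sum_k\sum_{j<k}t_j^n\omega^{x_j}(B_k)\ge(1-C\gamma)T.$$
With $\gamma=1/(2C)$, inequality (3) yields $T/2\le T/4+KR^n$. ∎

Condition (5) passes to subfamilies. Also, $u$ is continuous on $\overline\Omega$ by (P1). Thus, as in [GMT], the hypothesis is needed only for functions continuous up to the boundary, and in (b) for only one $\varepsilon$.

## 4. A greedy sum of Green potentials

**Proposition 3.** *Let $B_0=B(\xi_0,r)$ be a boundary ball and let $0<t_0<r$. There is a continuous $v\ge0$ on $\mathbb R^{n+1}$, vanishing on $E$, with $\Delta v=\sigma-g$. Here $\sigma$ is a positive measure on $E$, $0\le g\in C_c^\infty(\Omega)$, and*
$$\sup_{B(\xi,t)}v\ge ct\qquad(\xi\in E\cap2B_0,\ t_0\le t\le r),\tag{6}$$
$$\sigma(E)\le\int g\le Cr^n,\qquad \delta g+\delta^2|\nabla g|\le C,\qquad \int_{B(x,s)}g\le Cs^n\ \text{ for all }x,s.\tag{7}$$

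*Proof.* For a boundary ball $B$ of radius $t$, put
$$v_B=t^n\int G(\cdot,y)\psi_B(y)\,dy.$$
By (P3) and the mean value property, $v_B$ is continuous, vanishes off $\Omega$, and satisfies
$$\Delta v_B=t^n(\omega^{x_B}-\psi_B).$$
Since $G$ dominates the Green function of the ball $2V_B$, we have $v_B\ge c_1t$ on $V_B$, for a constant $c_1>0$.

Fix a small $\tau\in(0,c_1)$. The *candidates* are the balls centered on $E\cap2B_0$ with radius $t\in\{r,r/2,r/4,\dots\}$ and $t\ge t_0/4$. Having chosen $B_1,\dots,B_{k-1}$, let $w_k=\sum_{1\le j<k}v_{B_j}$. Choose as $B_k$ a candidate of largest radius satisfying
$$\sup_{2B_k}w_k<\tau t_k.$$
If there is none, stop.

Since $w_k$ increases with $k$, the radii $t_1,t_2,\dots$ do not increase. For $j<k$ we therefore have $w_k\ge c_1t_j>\tau t_k$ on $V_j$, so $V_j$ misses $2B_k$. In particular, the $V_j$ are disjoint.

Take $\eta\in C_c^\infty(2B_k)$ with $\eta\ge\mathbf 1_{B_k}$ and $|\Delta\eta|\le Ct_k^{-2}$. Since $\eta\psi_j=0$ for $j<k$,
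$$\sum_{j<k}t_j^n\omega^{x_j}(B_k)\le\int w_k\,\Delta\eta\le C\tau t_k^n.$$
For $\tau$ small this is (5). All the $B_j$ lie in $3B_0$, so Lemma 2 gives $\sum_jt_j^n\le Cr^n$ at every stage. Hence the process stops.

Put
$$v=\sum_jv_{B_j},\qquad \sigma=\sum_jt_j^n\omega^{x_j},\qquad g=\sum_jt_j^n\psi_j.$$
The stopping rule gives (6) with $c=\tau/4$. The first two estimates in (7) are immediate.

For the last estimate, consider the $V_j$ that meet $B(x,s)$. On those with $t_j\ge s$ we have $g\le C/s$, so together they contribute at most $Cs^n$. The balls $B_j$ corresponding to the others form a $6s$-family satisfying (5). They contribute at most $Cs^n$ by Lemma 2. ∎

## 5. Integration by parts

Keep the notation of Proposition 3. Let $A$ be a large constant, to be fixed at the end of §6. Put
$$F=\{\xi\in E:\ \sigma(B(\xi,s))\le As^n\text{ for all }s>0\},\qquad d=\operatorname{dist}(\cdot,F).$$
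The set $F$ is closed, and the weak type $(1,1)$ maximal inequality gives
$$\mu(E\setminus F)\le Cr^n/A.\tag{8}$$
For $A$ large, Ahlfors regularity then forces $d\le r/3$ on $E$.

**Lemma 4.** *We have*
$$v\le C_Ad\ \text{ on }\mathbb R^{n+1},\qquad |\nabla v|+\delta|\nabla^2v|\le C_A\ \text{ on }\{0<d\le6\delta\}.\tag{9}$$
*Moreover, $\int_{2B_0}h\le C_Ar^n$, where $h$ is defined off $E$ by*
$$h=v|\nabla^2v|^2\,\mathbf 1_{\{d\le3\delta\}}+d^{-1}\,\mathbf 1_{\{d\ge2\delta\}}.$$

*Proof. Pointwise bounds.* Let $M(x,s)$ be the mean of $v$ over $\partial B(x,s)$. Jensen's formula reads
$$M(x,s)-v(x)=c_n\int_0^s\frac{(\Delta v)(B(x,\rho))}{\rho^n}\,d\rho.$$
It gives $M(\zeta,s)\le CAs$ for $\zeta\in F$. By (7), it also gives $v(x)\le M(x,s)+Cs$ for every $x$. The same two bounds follow for means over solid balls.

If $\zeta\in F$ is nearest to $x$, then $B(x,d(x))\subset B(\zeta,2d(x))$. Since $v\ge0$, we obtain $v(x)\le C_Ad(x)$. The derivative bounds in (9) now follow from (7) and interior estimates for $\Delta v=-g$ in $B(x,\delta(x)/2)$.

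*The second term of $h$.* Suppose $d(x)\ge2\delta(x)>0$, and let $\zeta\in E$ be nearest to $x$. Then $d(x)\le2d(\zeta)\le r$. Every $y\in B(\zeta,d(x)/4)$ satisfies $d(y)\approx d(x)$ and $|x-y|<3d(y)$. Hence
$$\frac1{d(x)}\le C\int_{E\setminus F}\frac{\mathbf 1_{\{|x-y|<3d(y)\}}}{d(y)^{n+1}}\,d\mu(y).$$
Integrating in $x$ gives
$$\int_{\{d\ge2\delta>0\}}\frac{dx}{d}\le C\mu(E\setminus F)\le Cr^n.\tag{10}$$

*The first term of $h$.* Off $E$, define
$$X=v\,\nabla|\nabla v|^2+(2vg-|\nabla v|^2)\nabla v.$$
Using $\Delta v=-g$, we compute
$$\operatorname{div}X=2v|\nabla^2v|^2+3g|\nabla v|^2-2vg^2.$$
By (7) and (9), on $\{0<d\le6\delta\}$ we therefore have
$$|X|\le C_A,\qquad 2v|\nabla^2v|^2\le\operatorname{div}X+C_Ag.$$

Let $\theta(y)=\min\{1,(2-y)^+\}$. For $0<s<r$, put
$$\eta=\theta\Big(\frac d{3\delta}\Big)\,\theta\Big(\frac{|x-\xi_0|}{2r}\Big)\,\theta\Big(\frac s\delta\Big).$$
This Lipschitz function has compact support contained in $\{0<d\le6\delta\}$. Almost everywhere,
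$$|\nabla\eta|\le\frac Cd\mathbf 1_{\{d\ge2\delta\}}+\frac Cr\mathbf 1_{4B_0}+\frac Cs\mathbf 1_{4B_0\cap\{\delta\le s\}}.$$
By Ahlfors regularity, $4B_0\cap\{\delta\le s\}$ has volume at most $Csr^n$. Together with (10), this gives $\int|\nabla\eta|\le Cr^n$. Thus
$$2\int\eta\,v|\nabla^2v|^2\le-\int X\cdot\nabla\eta+C_A\int g\le C_Ar^n.$$
Let $s\to0$. ∎

## 6. Blow-up and conclusion

Fix $\lambda>0$. For $N\ge2$, define
$$W_N(\xi,t)=\{x\in B(\xi,Nt):\ \delta(x)>t/N\}.$$

**Lemma 5.** *There is $N$, depending on $\lambda$ and $A$ but not on $B_0$ or $t_0$, such that $\beta(\xi,t)\le\lambda$ whenever*
$$\xi\in E\cap B_0,\qquad Nt_0\le t\le r/N,\qquad d(\xi)\le t,\qquad \int_{W_N(\xi,t)}h\le t^n/N.$$

*Proof.* Suppose there is a counterexample for each integer $N\ge2$. Rescale it so that $\xi=0$ and $t=1$, replacing $v$ by $v(\xi+t\,\cdot)/t$. Denote the rescaled objects by $E_N,\delta_N,d_N,v_N,h_N$. Then:

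- (9) holds with a fixed constant;
- (6) holds for centers in $E_N\cap B(0,N)$ and radii in $[1/N,N]$;
- the integral of $h_N$ over $B(0,N)\cap\{\delta_N>1/N\}$ is at most $1/N$.

The functions $\delta_N$ and $d_N$ are $1$-Lipschitz and bounded at $0$. Along a subsequence they converge locally uniformly to $\delta_\infty$ and $d_\infty$. Here $\delta_\infty=\operatorname{dist}(\cdot,E_\infty)$ for a closed set $E_\infty\ni0$, which has empty interior by the corkscrew condition. Also $h_N\to0$ in $L^1_{\rm loc}(\mathbb R^{n+1}\setminus E_\infty)$.

We have $d_\infty\le2\delta_\infty$ everywhere. Otherwise $d_\infty>2\delta_\infty$ on some closed ball disjoint from $E_\infty$, and there $h_N\ge1/d_N$ would stay bounded below.

Consequently, each compact subset of $\mathbb R^{n+1}\setminus E_\infty$ lies in $\{0<d_N\le3\delta_N\}$ for large $N$. By (9), a subsequence of $v_N$ converges in $C^1_{\rm loc}(\mathbb R^{n+1}\setminus E_\infty)$ to some $w\ge0$. Set $w=0$ on $E_\infty$. Since $v_N\le C_Ad_N$ and $d_\infty\le2\delta_\infty$, the convergence is locally uniform on all of $\mathbb R^{n+1}$. So $w$ is continuous, and (6) gives
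$$E_\infty\subset P:=\partial\{w>0\}.$$

The first term of $h_N$ shows that $\nabla^2v_N\to0$ in $L^2_{\rm loc}(\{w>0\})$. On each component $U$ of $\{w>0\}$, therefore, $w$ equals an affine function $\ell$. Since $\ell=w=0$ on $\partial U$, the set $U$ is open and closed in the connected set $\{\ell>0\}$. Hence $U=\{\ell>0\}$, which is a half-space because $w(0)=0$.

Disjoint open half-spaces have opposite normals. So there are at most two components, and $P$ is a union of at most two hyperplanes.

At a point of $P$, the function $w$ has a minimum and a nonzero one-sided derivative, so it is not differentiable. Since $w$ is $C^1$ off $E_\infty$, this shows $P\subset E_\infty$.

Thus $E_\infty=P$, and $\delta_N\to\operatorname{dist}(\cdot,P)$ uniformly on $B(0,1)$. For large $N$ this contradicts the choice of the counterexamples. ∎

**Proof of (b)⇒(a) and (c)⇒(a).** Fix $0<t_0<r_1<\operatorname{diam}E$. Put
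$$\mathcal B=\{(\xi,t):\ \beta(\xi,t)>\lambda,\ t>t_0\},\qquad \Lambda=\sup_B\frac{m(\mathcal B\cap\widehat B)}{r(B)^n},$$
where $B$ ranges over boundary balls of radius $r(B)\le r_1$. Then $\Lambda\le C\log(r_1/t_0)<\infty$. To prove (1), it suffices to bound $\Lambda$ independently of $t_0$ and $r_1$.

Take a boundary ball $B_0$ of radius $r\in(t_0,r_1]$ and construct $v,F,d,h$ as above. Divide the pairs $(\xi,t)\in\mathcal B\cap\widehat B_0$ into three classes.

*(i) Pairs with $t<Nt_0$ or $t>r/N$.* These have measure at most $Cr^n\log N$.

*(ii) Other pairs with $d(\xi)\le t$.* By Lemma 5, each satisfies $1\le Nt^{-n}\int_{W_N(\xi,t)}h$. If $x\in W_N(\xi,t)$, then
$$x\in2B_0,\qquad |\xi-x|<Nt,\qquad \delta(x)/N<t<N\delta(x).$$
By Fubini's theorem and Lemma 4, this class has measure at most
$$N\int_{2B_0}h(x)\int_{\delta(x)/N}^{N\delta(x)}\frac{\mu(B(x,Nt))}{t^n}\,\frac{dt}t\,dx\le C_{A,N}\,r^n.$$

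*(iii) Other pairs with $t<d(\xi)$.* Apply Vitali's lemma to the balls $B(\xi,d(\xi))$, $\xi\in E\setminus F$. It gives disjoint balls $D_i$ among them such that each $B(\xi,d(\xi))$ meets some $D_i$ with $r(D_i)\ge d(\xi)/2$. The sets $\widehat{3D_i}$ then cover this class. Each $D_i$ misses $F$, and $3r(D_i)\le r$. By (8), the class has measure at most
$$\Lambda\sum_i(3r(D_i))^n\le C\Lambda\,\mu(E\setminus F)\le C_2\Lambda r^n/A,$$
where $C_2$ does not depend on $A$ or $N$.

Fix a large $A\ge2C_2$, and then $N$ from Lemma 5. Adding the three estimates and taking the supremum over $B_0$ gives
$$\Lambda\le C_{A,N}+\Lambda/2.$$
This proves (1), so $E$ is uniformly rectifiable. ∎

## 7. Two complements

### 7.1. The constant in (b) may depend on $u$

Assume (b) with no uniformity in $u$. It suffices to prove the conclusion of Lemma 2 for some finite $K$.

Let $\omega=\sum_{i\ge1}2^{-i}\omega^{p_i}$, with $\{p_i\}$ dense in $\Omega$. Let $\mathcal X$ be the complete metric space $\{f\in L^1(\omega):|f|\le1\}$. By Harnack's inequality and (2), $f\mapsto\nabla Hf(x)$ is continuous on $\mathcal X$ for each $x\in\Omega$.

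Let $\mathcal X_K$ consist of those $f$ for which $Hf$ satisfies (3), with $\frac18$ in place of $\frac14$, for all $R$ and all $R$-families. These sets are closed. By (4), they cover $\mathcal X$ as $K$ runs through $\mathbb N$. By Baire's theorem, some $\mathcal X_K$ contains a ball of $\mathcal X$, say with center $f_*$ and radius $2\rho$.

Suppose $f\in\mathcal X$ vanishes outside a Borel set $U$ with $\omega(U)<\rho$. Then
$$f=(f+f_*\mathbf 1_{E\setminus U})-f_*\mathbf 1_{E\setminus U}$$
is a difference of two elements of $\mathcal X_K$. So $Hf$ satisfies (3) with constant $2K$. The function $f_J$ in Lemma 2 vanishes outside $\bigcup B_j$. Hence that lemma holds for families contained in such a set $U$.

Points are polar, so the finite measure $\omega$ has no atoms. We can therefore cover $\mathbb R^{n+1}$ by finitely many open sets $U_l$ with $\omega(U_l)<\rho$, one of which is the complement of a closed ball $Z$.

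Given an $R$-family satisfying (5), apply the case just proved to the subfamily contained in each $U_l$. Every remaining $B_j$ meets $Z$ and, by the Lebesgue number lemma, has radius bounded below. Thus $|x|\le C't_j$ on $V_j$, with $C'$ independent of the family. Since the $V_j$ are disjoint and lie in a ball of radius $R$, the remaining balls satisfy
$$\sum t_j^n\le CC'\sum\int_{V_j}\frac{dx}{|x|}\le CC'R^n.$$
This proves Lemma 2 with a larger constant. ∎

### 7.2. The implications from (a)

Theorems 1.1 and 1.3 of [HMM] state that, if $n\ge2$ and $E\subset\mathbb R^{n+1}$ is uniformly rectifiable, then (b) and (c) hold in $\mathbb R^{n+1}\setminus E$. Extending $u$ by zero outside $\overline\Omega$ gives them in $\Omega$. We deduce the case $n=1$ from the case $n=2$. Assume $0\in E$ and $|u|\le1$.

Suppose first that $E$ is unbounded. Then $E\times\mathbb R$ is uniformly rectifiable in $\mathbb R^3$, and we apply [HMM] to $(x,s)\mapsto u(x)$. Fubini's theorem gives (c).

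If $\Phi$ is an $\varepsilon$-approximant of this function, put $\varphi(x)=\int_0^1\Phi(x,y|x|)\,dy$. Then $\|u-\varphi\|_\infty<\varepsilon$ and
$$|\nabla\varphi(x)|\le\frac2{|x|}\int_0^{|x|}|\nabla\Phi(x,s)|\,ds.$$
For $\xi\in E$ and $L\ge R$, covering a cylinder by balls gives
$$\int_{B(\xi,R)\times(0,L)}|\nabla\Phi|\le CLR.$$
Hence the integral of $|\nabla\varphi|$ is at most $CR$ over $B(\xi,R)$ when $|\xi|\ge2R$, and also over $\{R/2<|x|<R\}$. Summing over dyadic annuli handles the balls with $|\xi|<2R$. This gives (b).

If $E$ is bounded, normalize $\operatorname{diam}E=1$ and add to $E$ a line at distance $10$ from $0$. The union is unbounded and uniformly rectifiable, and has the same distance function on $B(0,4)$. The previous case therefore gives the required estimates in that disc.

For $|x|\ge2$ we have $|\nabla u(x)|\le C|x|^{-2}$, because $u$ is bounded and harmonic in $\{|x|>1\}$. This completes (c). It also gives (b), once we replace $\varphi$ by $\eta\varphi+(1-\eta)u$, where $\eta$ is smooth and $\mathbf 1_{B(0,2)}\le\eta\le\mathbf 1_{B(0,3)}$. The Theorem is proved. ∎
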